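\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of Beros's completeness theorems for normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference hierarchy, normal numbers, completeness, $k$-abelian equivalence.}
\subjclass[2020]{03E15, 11K16}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\def\upto{\upharpoonright}
\def\PP{\mathbf\Pi^0_3}
\def\CC{\{0,1\}^\omega}

\begin{document}

\begin{abstract}
Beros showed that the sets of order-$k$ normal numbers give rise to complete sets for the classes $\mathcal D_2(\PP)$ and $\mathcal D_\omega(\PP)$. We obtain both results, in every base, from one short construction which makes local changes to the digits of a fixed normal number.
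\end{abstract}

\maketitle

\section{Introduction}

Normal numbers supply descriptive set theory with some of its most natural examples at and above the third level of the Borel hierarchy. This note simplifies the analysis of two of those examples.

Fix a base $b\geq 2$. A number in $[0,1]$ is {\em order-$k$ normal} if each string of $k$ digits has limiting frequency $b^{-k}$ in its base-$b$ expansion. Write $N_k$ for the set of these numbers. The {\em normal} numbers are the members of $\bigcap_{k\geq1}N_k$. By a theorem of Borel \cite{borel}, almost every number is normal.

A set is $\PP$ if its complement is a countable union of $G_\delta$ sets. Differences of two $\PP$ sets make up the class $\mathcal D_2(\PP)$. The class $\mathcal D_\omega(\PP)$ consists of the sets $\bigcup_{k\geq0}(F_{2k+1}\setminus F_{2k+2})$ obtained from decreasing sequences $F_1\supseteq F_2\supseteq\cdots$ of $\PP$ sets. When described in terms of the complements of the $F_k$, the same class is written $\mathcal D_\omega(\mathbf\Sigma^0_3)$; see \cite[\S22.E]{kechris}.

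\begin{definition}
Let $\Gamma$ be one of these classes. A set $X\subseteq[0,1]$ in $\Gamma$ is {\em $\Gamma$-complete} if, for each $Y\subseteq\CC$ in $\Gamma$, some continuous $f:\CC\to[0,1]$ satisfies $f^{-1}(X)=Y$.
\end{definition}

Haseo Ki and Tom Linton \cite{kl} proved that the set of normal numbers is $\PP$-complete. The corresponding result for normality in all bases is due to Ver\'onica Becher, Pablo Heiber and Theodore Slaman \cite{bhs}, and an extension to generic points of subshifts with specification appears in \cite{ajkm}. Konstantinos Beros \cite{beros} reached the difference classes by comparing different orders of normality.

\begin{theorem}[Beros]\label{T1}
For $1\leq r<s$, the set $N_r\setminus N_s$ is $\mathcal D_2(\PP)$-complete.
\end{theorem}

\begin{theorem}[Beros, for $b=2$]\label{T2}
The set $\bigcup_{k\geq0}(N_{2k+1}\setminus N_{2k+2})$ is $\mathcal D_\omega(\PP)$-complete.
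\end{theorem}

Both follow at once from the next statement. Its case $b=2$ is also Beros's route to Theorem~\ref{T2}.

\begin{theorem}\label{T3}
Let $F_1\supseteq F_2\supseteq\cdots$ be $\PP$ subsets of $\CC$. There is a continuous $f:\CC\to[0,1]$ such that $f^{-1}(N_k)=F_k$ for every $k\geq1$.
\end{theorem}

Beros's proof, the only earlier one we know, concatenates long powers of the strings of Good \cite{good} under the control of a permitting argument. The lengths are chosen recursively, looking one stage ahead, so that certain moduli of convergence stabilize. The proof below has no recursion, no lengths to choose and no rates of convergence. It rests on a change of at most two digits which removes one occurrence of $0^k$ and preserves {\em exactly} the number of occurrences of every shorter string. The only fact about normal numbers that we assume is that one exists.

Two ideas come from earlier work. The plan of altering a fixed normal sequence on successive intervals, so that the alterations have density zero just when a given $\PP$ condition holds, is used by Dylan Airey, Steve Jackson and Bill Mance \cite{ajm}. Their paper proves $\PP$- and $\mathcal D_2(\PP)$-completeness results for Cantor series. The fact that $0^k10^{k-1}$ and $0^{k-1}10^k$ contain each string of length at most $k$ equally often is an example of $k$-abelian equivalence given by Juhani Karhum\"aki, Aleksi Saarela and Luca Zamboni \cite[\S2]{ksz}. Our contribution is to combine these ideas so that all orders of normality are controlled at once.

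\section{Preliminaries and notation}

Strings and sequences have digits in $\{0,\ldots,b-1\}$. Juxtaposition denotes concatenation, $0^k$ is the string of $k$ zeros, $|\alpha|$ is the length of $\alpha$, and $y\upto t$ consists of the first $t$ digits of $y$. Let $c_\alpha(\sigma)$ be the number of occurrences, possibly overlapping, of $\alpha$ in $\sigma$. Writing $0.y=\sum_{n\geq0}y(n)b^{-n-1}$, we have
\begin{equation}\label{normal}
0.y\in N_k\iff \lim_{t\to\infty}c_\alpha(y\upto t)/t=b^{-k}\ \text{ for all $\alpha$ of length $k$.}
\end{equation}
Numbers of the form $m/b^n$ cause no ambiguity, since their expansions are eventually constant and fail this condition.

The remaining numbers in $[0,1]$ form a $G_\delta$ set on which each digit is a continuous function. On that set, \eqref{normal} has the form $\forall m\,\exists n\,\forall t\geq n$ followed by a clopen condition. Hence $N_k$ is $\PP$. Also $N_{k+1}\subseteq N_k$, because $c_\alpha(\sigma)$ and $\sum_{d<b}c_{\alpha d}(\sigma)$ differ by at most $1$.

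The first of our two lemmas is folklore.

\begin{lemma}\label{clopen}
For each $G_\delta$ set $G\subseteq\CC$, there are clopen sets $C_0,C_1,\ldots$ such that $x\in G$ iff $x\in C_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_iU_i$ with $U_0\supseteq U_1\supseteq\cdots$ open. Partition each $U_i$ into a sequence of clopen sets, possibly empty, and merge these sequences into one. A point lies in exactly as many terms of the merged sequence as there are $i$ for which it lies in $U_i$.
\end{proof}

Now define strings $u_i$ and $v_i$, both of length $2i+1$, by $u_1=101$, $v_1=111$ and
\[
u_i=1\,0^{i}\,1\,0^{i-2}\,1,\qquad v_i=1\,0^{i-1}\,1\,0^{i-1}\,1\qquad(i\geq2).
\]
An {\em $i$-switch} replaces one occurrence of $u_i$ by $v_i$. It changes one digit if $i=1$. If $i\geq 2$, it changes two, by moving the middle $1$ one place to the left.

\begin{lemma}\label{switch}
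Let $i,k\geq1$. An $i$-switch in a finite string
\begin{enumerate}
\item[(a)] preserves $c_\alpha$ for every $\alpha$ of length $k$, if $k<i$;
\item[(b)] lowers $c_{0^k}$ by $1$ if $k=i$, and preserves $c_{0^k}$ if $k\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k<i$, the switch turns a substring $0^k10^{k-1}$ into $0^{k-1}10^k$. Every window of length $k$ that contains a changed digit lies in this substring. Both before and after the switch, the $k+1$ windows in the substring show $0^k$ and the strings $0^p10^{k-1-p}$, $0\leq p<k$, once each. This proves (a), and also (b) for $k<i$.

Let $k\geq i$. Since $u_i$ and $v_i$ begin and end with $1$, an occurrence of $0^k$ which meets either string lies inside it. There is none in $v_i$. In $u_i$ there is one if $k=i$ and none if $k>i$.
\end{proof}

\section{The proof of Theorem~\ref{T3}}

The complement of each $F_k$ is a union of a sequence of $G_\delta$ sets. Merging these sequences, we get $G_\delta$ sets $G_1,G_2,\ldots$ and positive integers $k_1,k_2,\ldots$ such that $\CC\setminus F_k=\bigcup\{G_j:k_j=k\}$. Lemma~\ref{clopen}, applied to each $G_j$, gives clopen sets $C_{j,n}$ with
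\begin{equation}\label{form}
x\notin F_k\iff\text{for some $j$ with $k_j=k$, $\ x\in C_{j,n}$ for infinitely many $n$.}
\end{equation}

\medskip

\noindent{\scshape The construction.} Fix a sequence $z$ such that $0.z$ is normal. For $j\geq1$, put
\[
w_j=111\,0^j\,u_{k_j}\,0,
\]
and call each occurrence of $w_j$ in $z$ a {\em $j$-site}. The prefix $111$ is the usual synchronizing marker of coding theory, and it makes distinct sites disjoint. Indeed, $w_j$ ends in $0$ and contains $111$ only at its beginning, so a $j'$-site which starts within a $j$-site must start at the same place. The run of zeros after $111$ then shows that $j'=j$.

The {\em stage} of a site is the $n$ such that the site is contained in $z\upto 2^{n+1}$ but not in $z\upto2^n$. Given $x\in\CC$, call a $j$-site of stage $n$ {\em active} if $x\in C_{j,n}$. Form $y$ from $z$ by replacing the displayed $u_{k_j}$ with $v_{k_j}$ in every active $j$-site, for every $j$. Set $f(x)=0.y$.

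\medskip

\noindent{\scshape Verification.} Each digit of $y$ is either independent of $x$ or decided by whether $x$ lies in one clopen set. Thus $f$ is continuous.

Fix $x$. Let $a_k(t)$ be the number of active sites contained in $z\upto t$ whose index $j$ satisfies $k_j=k$.

\begin{claim}
$x\in F_k$ iff $a_k(t)/t\to0$ as $t\to\infty$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose $x\in F_k$, and let $J\geq1$. By \eqref{form}, there are only finitely many active $j$-sites with $k_j=k$ and $j<J$. Every $j$-site with $j\geq J$ begins with $1110^J$, a string of frequency $b^{-J-3}$ in $z$. Hence $\limsup_t a_k(t)/t\leq b^{-J-3}$. As $J$ is arbitrary, $a_k(t)/t\to0$.

Suppose $x\notin F_k$, and take $j$ as in \eqref{form}. For infinitely many $n$, all $j$-sites of stage $n$ are active. For these $n$, the normality of $0.z$ gives
\[
a_k(2^{n+1})\geq c_{w_j}(z\upto2^{n+1})-c_{w_j}(z\upto2^n)=\big(b^{-|w_j|}+o(1)\big)2^n.
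\]
So $a_k(t)/t$ does not tend to $0$.
\end{proof}

\begin{claim}
$x\in F_k$ iff $f(x)\in N_k$.
\end{claim}

\begin{proof}[Proof of claim]
Since sites are disjoint, at most one is cut by the end of $z\upto t$. We can therefore pass from $z\upto t$ to $y\upto t$ by making $a_i(t)$ successive $i$-switches for each $i$, and then changing at most two more digits. For $|\alpha|=k$, changing at most two digits alters $c_\alpha$ by at most $2k$. Parts (a) and (b) of Lemma~\ref{switch} now give, respectively,
\begin{align}
|c_\alpha(y\upto t)-c_\alpha(z\upto t)|&\leq2k\big(1+a_1(t)+\cdots+a_k(t)\big),\label{all}\\
|c_{0^k}(y\upto t)-c_{0^k}(z\upto t)+a_k(t)|&\leq2k.\label{zeros}
\end{align}

If $x\in F_k$, then $x\in F_i$ for all $i\leq k$. By the first claim, the right side of \eqref{all} is $o(t)$. So every string of length $k$ has frequency $b^{-k}$ in $y$, as it does in $z$, and $f(x)\in N_k$.

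If $f(x)\in N_k$, then $0^k$ has frequency $b^{-k}$ in both $y$ and $z$. By \eqref{zeros}, $a_k(t)/t\to0$, and the first claim gives $x\in F_k$.
\end{proof}

Theorem~\ref{T3} is proved.

\section{The proofs of Theorems~\ref{T1} and~\ref{T2}}

The $N_k$ form a decreasing sequence of $\PP$ sets, so the sets in both theorems belong to the stated classes.

For Theorem~\ref{T1}, let $A,B\subseteq\CC$ be $\PP$. Apply Theorem~\ref{T3} with $F_k=A$ for $k<s$ and $F_k=A\cap B$ for $k\geq s$. Then
\[
f^{-1}(N_r\setminus N_s)=A\setminus B.
\]

For Theorem~\ref{T2}, let $F_1\supseteq F_2\supseteq\cdots$ be any $\PP$ subsets of $\CC$. The map of Theorem~\ref{T3} satisfies
\[
f^{-1}\Big(\bigcup_{k\geq0}(N_{2k+1}\setminus N_{2k+2})\Big)=\bigcup_{k\geq0}(F_{2k+1}\setminus F_{2k+2}),
\]
and the right side is an arbitrary $\mathcal D_\omega(\PP)$ subset of $\CC$.

Both theorems remain true if $N_k$ is taken to be the set of all real numbers with order-$k$ normal fractional part. The upper bound in Section~2 is unchanged, and the same maps $f$ serve as reductions.

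\end{document}
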